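# Nonlinear Stability of Bouncing Solutions in Unimodular Kaluza-Klein Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unimodular Kaluza-Klein gravity has bouncing solutions with pressureless matter. Fabris and Kerner found that gravitational waves diverge on them when the scalar field changes sign, and suggested that the remaining solutions may be stable. The evidence so far is linear and partial. We settle the question for the full nonlinear five-dimensional equations. The solution with integration constants $A,B$ is nonsingular and stable if and only if $|B|<|A|$. No symmetry is imposed on the perturbations, and the estimates hold for all times, uniformly in the radius of the fifth dimension. We also obtain a sharp criterion for a stable bounce that applies to any number of extra dimensions and to slowly varying data on any closed manifold. The stable solutions have negative five-dimensional density.

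*Keywords:* Kaluza-Klein theories, Unimodular gravity, Bouncing cosmology, Nonlinear stability

## I. Introduction

In 1919 Einstein considered keeping only the trace-free part of his field equations [1]. The cosmological constant then becomes a constant of integration, a feature that revived interest in unimodular gravity seventy years later [2]. In the 1920s Kaluza and Klein [3] obtained electromagnetism from a fifth dimension, whose size plays the role of a scalar field $\Phi$.

Fabris and Kerner combined the two ideas [4]. Their vacuum cosmology has a bouncing scale factor, but $\Phi$ vanishes at the bounce and tensor perturbations diverge there [5]. In [6] they added pressureless matter and found that the divergence persists whenever $\Phi$ changes sign. They left open the stability of the solutions in which it does not.

Fabris, Faller and Kerner [7] returned to this question, for dust and for a fluid of domain walls. They found no finite-time divergence of the linear tensor modes, sketched the scalar modes on one background, and postponed a complete analysis. The cosmology in $4+n$ dimensions has also been studied as a dynamical system [8].

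On the mathematical side, the stabilizing effect of accelerated expansion is well established. It was proved in vacuum by Friedrich [9] and, in all dimensions, by Ringström [10] (see also [11]). Four-dimensional dust was treated by Hadžić and Speck [12] and by Friedrich [13]. These theorems do not cover the five-dimensional dust bounce.

Here we prove that the solutions of [6] with $|B|<|A|$ are nonlinearly stable in both time directions, and that all the others are singular or limits of singular solutions. The perturbations include the scalar, vector and tensor sectors, vorticity, the electromagnetic field and the massive Kaluza-Klein modes. More generally, the relevant condition on the second fundamental form $K$ of a $d$-dimensional slice is

$$\frac{|\mathrm{tr}K|}{d}+\frac{|K^\circ|}{\sqrt{d(d-1)}}<H,$$

where $K^\circ$ is the trace-free part and $H$ is the de Sitter rate.

The proof uses a frame carried by the fluid, as in Friedrich [14]. We symmetrize its equations by adding constraints, as Fournodavlos and Smulevici did in vacuum [15], and we localize in space, as in [10]. For rotating dust this gives a system without loss of derivatives, in which one energy estimate controls both the bounce and the asymptotic regions.

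## II. Kaluza-Klein unimodular gravity

Let the spacetime have dimension $D=d+1=4+n$. We use the signature $(-,+,\dots,+)$ and set $8\pi G=1$. The field equations are

$$\mathrm{Ric}-\frac1D R\,g=T-\frac1D(\mathrm{tr}\,T)\,g,\qquad \sqrt{-g}=\xi. \tag{1}$$

With matter they need a closure condition. The one chosen in [6], and kept for perturbations in [7], is a constant four-dimensional Ricci scalar, equivalently $\nabla^\mu(\Phi T_{\mu\nu})=0$. For a metric $g_4+\Phi^2dy^2$ and matter with no components along $y$, this is the five-dimensional law $\mathrm{div}\,T=0$. We impose that law throughout.

The Bianchi identity then yields Einstein's equations with an integration constant $\Lambda$, which is positive for the bounces. We write $\Lambda=d(d-1)H^2/2$ and choose units with $H=1$. A small change of $\Lambda$ amounts to a small constant rescaling of the metric, so it is included among the perturbations below. For dust, $T=\rho\,u\otimes u$, we obtain

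$$\mathrm{Ric}=\Big(d+\frac{\rho}{d-1}\Big)g+\rho\,u\otimes u,\qquad \nabla_uu=0,\qquad \mathrm{div}(\rho u)=0. \tag{2}$$

In particular $R=d(d+1)+2\rho/(d-1)$, so a divergence of $\rho$ is a curvature singularity.

We use coordinates $(t,x^i)$ in which $u=\partial_t$ and the initial surface $\Sigma$ is $t=0$. For a prescribed density $\xi(x^i)>0$, the determinant condition in (1) is restored by taking $\int_0^t\sqrt{-g}\,\xi^{-1}dt'$ as the time coordinate.

Let $h$ and $K$ be the metric and second fundamental form of $\Sigma$, and let $\mathbf n$ be its future unit normal. Write $u=(\mathbf n+v)/\sqrt{1-|v|^2}$. The constraints read

$$\mathcal E:=\tfrac12\big(R_h+(\mathrm{tr}K)^2-|K|^2\big)-\Lambda=\frac{\rho}{1-|v|^2},\qquad \mathcal J:=\mathrm{div}K-\mathrm d\,\mathrm{tr}K=-\mathcal E\,v. \tag{3}$$

Thus every pair $(h,K)$ with $|\mathcal J|<|\mathcal E|$ is an admissible initial datum, and (3) determines $\rho$ and $v$. Local existence and uniqueness are recalled in Appendix II.

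## III. The cosmological setup

### A. Solving the homogeneous equations

Take $h=\delta$ and a constant symmetric matrix $K$, and define

$$\theta=\frac{\mathrm{tr}K}{d},\qquad \sigma=\frac{|K^\circ|}{\sqrt{d(d-1)}},\qquad \mu=\frac{1+\sigma^2-\theta^2}{2},\qquad \|K\|=|\theta|+\sigma. \tag{4}$$

We integrate the equations in the classical way [16]. Let $k(t)$ be the matrix of expansion rates and $V(t)$ the volume, with $V(0)=1$. Equations (2) and (3) give

$$\dot k+(\mathrm{tr}\,k)\,k=\Big(d+\frac\rho{d-1}\Big)\mathbb 1,\qquad \rho=-\frac{d(d-1)\mu}{V}.$$

The trace of the first equation is $\ddot V=d^2(V-\mu)$, and its trace-free part says that $Vk^\circ$ is constant. Therefore

$$k=\frac{\dot V}{dV}\mathbb 1+\frac{K^\circ}{V},\qquad V=\mu+c_+e^{d\,t}+c_-e^{-d\,t},\qquad c_\pm=\frac{(1\pm\theta)^2-\sigma^2}{4}. \tag{5}$$

Note that $c_++c_-=1-\mu$ and $4c_+c_-=\mu^2-\sigma^2$.

If $\|K\|<1$, then $\mu$, $c_+$ and $c_-$ are positive. The solution exists for all times and bounces.

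Conversely, suppose that $V>0$ for all $t$. Then $c_\pm\ge0$, so $\mu\le1$, $|\mu|\ge\sigma$ and $\inf V=\mu+\sqrt{\mu^2-\sigma^2}$. If $\mu<0$, this infimum is either negative, or zero and attained, which is impossible. Hence $\sigma\le\mu\le1$. The inequality $\mu\ge\sigma$ reads $\theta^2\le(1-\sigma)^2$, and so $\|K\|\le1$.

For $\|K\|>1$ the volume therefore vanishes at a finite time, and $\rho$ diverges there unless $\mu=0$. The quadric $\mu=0$ is nowhere dense. We conclude:

**Proposition.** *Homogeneous data with $\|K\|<1$ give a nonsingular bounce. Every homogeneous datum with $\|K\|\ge1$ is a limit of data whose scalar curvature diverges in finite time.*

### B. The five-dimensional solutions

For $d=4$ and $\tau=2t$, the solutions of [6] are

$$ds^2=-dt^2+a^2d\mathbf x^2+\Phi^2dy^2,\qquad a=\cosh^{1/2}\tau,\qquad \Phi=\frac{B\sinh\tau-A\cosh\tau}{a}. \tag{6}$$

They satisfy

$$a^3\Phi=-\frac A2+\frac{B-A}{4}e^{2\tau}-\frac{B+A}{4}e^{-2\tau},\qquad \rho=\frac{6A}{a^3\Phi}. \tag{7}$$

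The vacuum solution is $A=0$. The product of the coefficients of $e^{\pm2\tau}$ is $(A^2-B^2)/16$. By (5), if $|B|\ge|A|$ then $\|K\|\ge1$ on every regular slice.

If $|B|<|A|$, we rescale $y$ so that

$$\Phi=a\,(1+\beta\tanh\tau),\qquad \rho=-\frac{6}{a^3\Phi},\qquad \beta=-B/A. \tag{8}$$

At $t=0$ we have $K=\mathrm{diag}(0,0,0,2\beta)$ and $\|K\|=|\beta|<1$.

The constant $\beta$ may be replaced by any smooth periodic function $\beta(y)$, as in the four-dimensional models of Szekeres [17]. Indeed, in the curvature formulas of Appendix I one has $\Gamma=0$, and the only $y$-dependent entry, $k_{44}$, drops out of (A3). For $\max|\beta|<1$ we obtain exact bounces with Kaluza-Klein excitations of finite amplitude.

## IV. Evolution of the perturbations

### A. The equations

Let $e_I=e_I^0\partial_t+e_I^i\partial_i$, $I=1,\dots,d$, be an orthonormal frame of $u^\perp$ that is parallel along $u$. Since $g^{-1}=-u\otimes u+e_I\otimes e_I$, the slices of constant $t$ are spacelike when $|e^0|<1$. Define

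$$k_{IJ}=g(\nabla_{e_I}u,e_J)=\delta_{IJ}+\kappa_{IJ},\qquad \Gamma_{IJL}=g(\nabla_{e_I}e_J,e_L).$$

The matrix $\kappa$ need not be symmetric. Its antisymmetric part $\omega$ is the vorticity, and we call its trace $q$. We list both as separate components of

$$X=(e_I^\mu,\ \kappa,\ \Gamma,\ \omega,\ q,\ \rho).$$

Appendix I shows that every solution of (2) satisfies

$$\mathsf A^0\partial_tX+\mathsf A^i\partial_iX+\mathsf DX=Q(X,X),\qquad \mathsf A^0=1+e^0_M\mathsf S^M,\quad \mathsf A^i=e^i_M\mathsf S^M. \tag{9}$$

Here $\mathsf S^M$ and $\mathsf D$ are constant matrices and $Q$ is a constant symmetric bilinear map. For a suitable constant inner product, with $|e|\le|X|$,

$$\mathsf S^M\ \text{is symmetric},\qquad \langle\mathsf DX,X\rangle\ge|X|^2. \tag{10}$$

The point $X=0$ represents the de Sitter future, where the frame components have decayed. We use (9) only to estimate solutions of (2), so no propagation of constraints is needed.

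Put $s=\lfloor d/2\rfloor+2$, so that $s>d/2+1$. Consider a smooth solution on $\mathbb R\times\mathbb R^d$ with $\bar e^0_I=0$, and with $\bar e_I=\partial_I$ at $t=0$. We call it a *bounce with bound $\mathcal M$* if $|\bar\rho(0,x)|\ge1/\mathcal M$ and

$$|\partial_x^\alpha\bar X|\le\mathcal Me^{-t}\qquad(t\ge0,\ |\alpha|\le s+3), \tag{11}$$

and if (11) also holds for the time-reversed solution.

The solutions (5) with $\|K\|<1$ are bounces in this sense. They have $\bar\Gamma=0$, while $\bar\kappa$ and $\bar\rho$ are $O(e^{-d\,t})$ and $\bar e=O(e^{-t})$. The bound is uniform on compact subsets of $\{\|K\|<1\}$. The solutions (8) with $\max|\beta(y)|<1$ are bounces too, since differentiation in $y$ preserves these rates.

### B. The energy estimate

Let $\bar X$ solve (9) on $[0,T)\times\mathbb R^d$, where $T\le\infty$, with $\bar e^0=0$ and with (11) valid on that interval. Fix $c\ge1$ such that the operator norm of $\zeta_M\mathsf S^M$ is at most $c|\zeta|$. Let $B(t)$ be the closed ball about the origin of radius

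$$r(t)=2+2c(\mathcal M+1)e^{-t},\qquad r_0=r(0).$$

Write $\|\cdot\|_m$ for the norm of $H^m(B(t))$. The radii lie in $[2,r_0]$, so the Sobolev and product inequalities [18] hold uniformly in $t$. Constants $C$ depend only on $d$ and $\mathcal M$.

Let $X$ be another smooth solution on $[0,T)\times B(0)$. The difference $Y=X-\bar X$ obeys

$$\mathsf A^\mu\partial_\mu Y+\mathsf DY=F:=Q(Y,Y)+2Q(\bar X,Y)-(e^\mu_M-\bar e^\mu_M)\,\mathsf S^M\partial_\mu\bar X. \tag{12}$$

Choose $\delta\le1$ so that $\|Y\|_s\le\delta e^{-t}$ implies $|Y|+|\partial_xY|\le e^{-t}/2c$ on $B(t)$. Assume this bound on $\|Y\|_s$ on some initial time interval. Then

$$|e^0|\le\tfrac12,\qquad \tfrac12\le\mathsf A^0\le\tfrac32,\qquad |e|\le(\mathcal M+1)e^{-t}.$$

By (9), $\partial_t\bar X$ and its first $s$ spatial derivatives are $O(e^{-t})$. Since $H^s$ and $H^{s-1}$ are algebras, (12) and the equation $\partial_te_I^0=-k_{IJ}e^0_J$ give

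$$\|\mathsf A^0-1\|_s+\|\mathsf A^i\|_s+\sup|\partial_\mu\mathsf A^\mu|\le Ce^{-t},\qquad \|F\|_s\le Ce^{-t}\|Y\|_s,\qquad \|\partial_tY\|_{s-1}\le C\|Y\|_s.$$

For $|\alpha|\le s$, the derivative $Z=\partial_x^\alpha Y$ satisfies

$$\mathsf A^\mu\partial_\mu Z+\mathsf DZ=G:=\partial_x^\alpha F-[\partial_x^\alpha,\mathsf A^\mu]\partial_\mu Y.$$

We apply the inequality $\|[\partial_x^\alpha,f]w\|_0\le C\|f\|_s\|w\|_{s-1}$ with $f=\mathsf A^0-1$ and with $f=\mathsf A^i$. It gives $\|G\|_0\le Ce^{-t}\|Y\|_s$. By the symmetry of $\mathsf A^\mu$,

$$\frac{d}{dt}\int_{B(t)}\langle\mathsf A^0Z,Z\rangle=\int_{B(t)}\big\langle(\partial_\mu\mathsf A^\mu)Z-2\mathsf DZ+2G,\,Z\big\rangle+\oint_{\partial B(t)}\big\langle(\dot r\mathsf A^0-\nu_i\mathsf A^i)Z,Z\big\rangle, \tag{13}$$

where $\nu$ is the outward normal. The boundary term is nonpositive, because $\dot r\mathsf A^0\le-c(\mathcal M+1)e^{-t}$ and $\nu_i\mathsf A^i$ has norm at most $c(\mathcal M+1)e^{-t}$.

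Let $E$ be the sum over $|\alpha|\le s$ of the integrals on the left. It is comparable to $\|Y\|_s^2$, and the two differ by at most $Ce^{-t}\|Y\|_s^2$. Using (10) we find

$$\dot E\le(-2+Ce^{-t})E.$$

The function $e^{-t}$ is integrable, so

$$\|Y(t)\|_s\le C_1e^{-t}\|Y(0)\|_s,\qquad C_1=C_1(d,\mathcal M)\ge1. \tag{14}$$

If $\|Y(0)\|_s\le\delta/2C_1$, this improves the assumed bound by a factor of two. By continuity, (14) then holds on all of $[0,T)$.

For $m>s$ we apply (13) to the derivatives of $X$ itself. The quantities $X$, $\partial_xX$ and $\partial_tX$ are now bounded. Moser's inequalities [18] give $\|\partial_tX\|_{m-1}\le C_m\|X\|_m$ and

$$\|[\partial_x^\alpha,f]w\|_0\le C_m\big(\sup|\partial_x f|\,\|w\|_{m-1}+\|f\|_m\sup|w|\big),\qquad|\alpha|\le m.$$

The energy of order $m$ therefore satisfies $\dot E_m\le C_mE_m$. We have proved:

**Lemma.** *If $\|Y(0)\|_s\le\delta/2C_1$, then (14) holds on $[0,T)$, and every derivative of $X$ is bounded on $B(t)$ over bounded time intervals.*

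## V. Stability

The Lemma is local in space. The data need only be close to some bounce near each point, and that bounce may vary from point to point.

**Theorem.** *Given $d\ge4$ and $\mathcal M$, there are constants $r_0,\epsilon_0,C$ with the following property. Let $(h,K)$ be smooth on a closed $d$-manifold $\Sigma$, and let $\epsilon\le\epsilon_0$. Suppose that each $p\in\Sigma$ is the image of the origin under a local diffeomorphism $\psi$ from the closed ball of radius $r_0$ into $\Sigma$, not necessarily injective, such that*

$$\|\psi^*h-\delta_{ij}\|_{C^{s+3}}+\|\psi^*K-\bar K\|_{C^{s+3}}\le\epsilon, \tag{15}$$

*where $\bar K$ is the initial second fundamental form of some bounce with bound $\mathcal M$. Then:*

*(i) The solution of (2) exists on $\mathbb R\times\Sigma$. It is globally hyperbolic, and all its timelike and null geodesics are complete.*

*(ii) In each chart, for $|x|\le2$ and all $t\in\mathbb R$,*

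$$|g(\bar e_a,\bar e_b)-\eta_{ab}|+\Big|\frac\rho{\bar\rho}-1\Big|\le C\epsilon,\qquad |R_{abcd}-\bar R_{abcd}|\le C\epsilon e^{-|t|}. \tag{16}$$

*Here $e_0=u$, and each curvature tensor is evaluated in its own frame.*

*(iii) As $t\to\pm\infty$, the curvature tends to that of de Sitter space, $\mathrm{div}\,u\to\pm d$, and $e^{-2|t|}g_{ij}$ converges to a Riemannian metric.*

*Proof.* By time reversal it suffices to consider $t\ge0$.

*Initial values.* The background has $\bar{\mathcal J}=0$ and $|\bar{\mathcal E}|\ge1/\mathcal M$. For small $\epsilon_0$, equation (3) therefore defines $v$ and $\rho$, and they differ from $0$ and $\bar\rho$ by at most $C\epsilon$ in $C^{s+1}$.

In each chart we choose the initial frame by applying the Gram-Schmidt process to $(u,\partial_1,\dots,\partial_d)$. Since $\nabla_u$ annihilates the frame, $\nabla_{e_I}$ acts on it as $e_I^i\nabla_{\partial_i}$, a derivative tangent to $\Sigma$. By the Gauss and Weingarten formulas, $X(0)$ is then a smooth function of $(h,\partial h,K,v,\partial v,\rho)$. The same function gives $\bar X(0)$ for the background. Hence $\|Y(0)\|_s\le C\epsilon$, and the Lemma applies if $\epsilon_0$ is small.

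*Global existence.* Let $T>0$ be the supremum of the times for which a smooth solution with $u=\partial_t$ and spacelike slices exists on $[0,T)\times\Sigma$. Suppose that $T<\infty$.

Finitely many of the sets $\psi(\{|x|<1\})$ cover $\Sigma$. We pull the solution back by each of these maps, which does not require injectivity. By the Lemma, $X$ extends smoothly to $t=T$, with $|e^0|\le1/2$. The determinant of $\mathbf e=(e^i_I)$ obeys $\partial_t\det\mathbf e=-(\mathrm{tr}\,k)\det\mathbf e$ and does not vanish.

Thus $g$ and $\rho$ extend smoothly to $t=T$, and that slice is spacelike. The local existence theorem continues the solution beyond it. The two pieces join smoothly, because (9) determines all time derivatives from the values on the slice. This contradicts the definition of $T$, so $T=\infty$.

*Completeness.* Let $\mathcal Wu+p_Ie_I$ be the tangent of a future causal curve with parameter $\zeta$, so that $|p|\le\mathcal W$. Then $\mathcal W/2\le dt/d\zeta\le3\mathcal W/2$ and $|dx/dt|\le Ce^{-t}$. Every inextendible causal curve therefore meets every slice, which proves global hyperbolicity.

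For an affinely parametrized geodesic, $d\mathcal W/d\zeta=-k_{IJ}p_Ip_J$. This is nonpositive at late times, since $k\to\mathbb 1$ uniformly. Thus $dt/d\zeta$ is bounded while $t\to\infty$, and the affine parameter is unbounded. This proves (i).

*Closeness.* The matrix $P=\mathbf e\,\bar{\mathbf e}^{-1}$ and the density satisfy

$$\partial_t(P-1)=-\kappa(P-1)+(P-1)\bar\kappa-(\kappa-\bar\kappa),\qquad \partial_t\log(\rho/\bar\rho)=-(q-\bar q).$$

Here $\kappa,\bar\kappa=O(e^{-t})$, and $\kappa-\bar\kappa=O(\epsilon e^{-t})$ by (14). Gronwall's inequality gives $|P-1|+|\rho/\bar\rho-1|\le C\epsilon$. Since $e_I=P_{IJ}\bar e_J+e_I^0u$ and $|e^0|\le C\epsilon$, the first estimate in (16) follows. The second follows from (A1)–(A4), because $Y$, $\partial_xY$ and $\partial_tY$ are $O(\epsilon e^{-t})$.

*Asymptotics.* The variable $X$ and its first derivatives are $O(e^{-t})$, and at $X=0$ formulas (A1)–(A4) give the de Sitter curvature. Moreover $\mathrm{div}\,u=d+q$. Finally, $\partial_t(e^t\mathbf e)=-\kappa\,e^t\mathbf e$ with $\kappa$ integrable, so $e^t\mathbf e$ converges to an invertible matrix. With $f=\mathbf e^{-1}$ we have $g_{ij}=(\delta_{IJ}-e^0_Ie^0_J)f^I_if^J_j$, which proves (iii). ∎

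## VI. Consequences for the Kaluza-Klein solutions

### A. Pressureless matter and vacuum

Consider (8) with $|\beta|<1$ on $T^3\times S^1$, with arbitrary periods. We take for $\psi$ the covering map from $\mathbb R^4$, centred at $p$. The periods then appear nowhere in the Theorem, and for $d=4$ the norm in (15) is that of $C^7$.

The conclusion extends to $\mathbb R^3\times S^1$ with no decay assumption. Cut off the perturbation outside a large cube in $\mathbb R^3$, and identify the faces of a larger cube. This changes $\epsilon$ by a fixed factor. On each compact set the Lemma bounds all derivatives, independently of the cube once it is large enough. A subsequence therefore converges to a solution satisfying (14), and the proof of (i)–(iii) applies to it.

Together with Section III, this gives:

**Corollary 1.** *If $|B|<|A|$, every smooth, sufficiently $C^7$-small perturbation of the data of (6) at $t=0$ gives a solution with properties (i)–(iii). The size allowed depends on $B/A$ but not on the radius of the fifth dimension. If $|B|\ge|A|$, which includes the vacuum case, arbitrarily small perturbations give a divergence of the scalar curvature in finite time.*

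The inhomogeneous solutions (8) with $\max|\beta(y)|<1$ are stable in the same way. Derivatives are measured in proper length at $t=0$, so the amplitude allowed for a mode decreases with its wavelength.

By (16), the density contrast and the relative metric perturbation remain of order $\epsilon$ forever. The growth of tensor modes found in [7] is thus only that of the background factor $a^2$. The relative perturbations need not decay, as one sees by varying $\beta$.

### B. Slowly varying data

Let $(\Sigma,h_0)$ be any closed Riemannian manifold, and let $S$ be a smooth field of symmetric endomorphisms. Consider the data

$$h=\lambda^2h_0,\qquad K=h(S\,\cdot,\cdot). \tag{17}$$

In the chart $\psi(x)=\exp_p(x/\lambda)$, they differ from the homogeneous data $(\delta_{ij},S(p))$ by $O(1/\lambda)$ in $C^{s+3}$ on any fixed ball, uniformly in $p$.

If $\|S\|<1$ everywhere, these backgrounds have a common bound $\mathcal M$ by compactness. The Theorem then applies for large $\lambda$, and also to all nearby data.

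Suppose instead that $\|S(p)\|>1$ at one point. Assume that $\mu(S)$ vanishes nowhere, so that (17) is admissible for large $\lambda$. Suppose that, along a sequence $\lambda\to\infty$, all dust world lines were complete and $|\rho|\le\rho_*$.

By Section III, the homogeneous solution with data $S(p)$ is regular up to some time $t_1$ at which $|\bar\rho|>\rho_*+1$. Reversing time if necessary, we take $t_1>0$. On $[0,t_1]$ this solution satisfies (11) for some $\mathcal M$. The Lemma then gives $\rho(t_1,p)\to\bar\rho(t_1)$, a contradiction. Hence:

**Corollary 2.** *If $\|S\|<1$ everywhere, the data (17) give a nonlinearly stable, complete bounce for all large $\lambda$. If $\|S\|>1$ somewhere and $\mu(S)\neq0$ everywhere, then along no sequence $\lambda\to\infty$ are the solutions complete with uniformly bounded scalar curvature.*

### C. The electromagnetic field

Let $\Sigma$ be any principal circle bundle over a closed three-manifold with metric $\gamma$, and let $dy+\mathcal A$ be any connection form. For constants $|\beta|<1$ and $0<\ell\le1$, take

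$$h=\lambda^2\gamma+\ell^2(dy+\mathcal A)^2,\qquad K=2\beta\,\ell^2(dy+\mathcal A)^2.$$

Use normal coordinates $x^i/\lambda$ on the base and $y=y_0+x^4/\ell$ on the fibre. This chart may wrap many times around the circle. In it the data differ from those of (8) by $O(1/\lambda)$, uniformly in $\ell$, so the Theorem applies.

Stable bounces therefore exist for every spatial topology, every magnetic flux and arbitrarily small initial fibres. By uniqueness they are invariant under the circle action. They reduce to four-dimensional solutions with gravitational, electromagnetic and scalar fields, and by (16) the scalar field never vanishes.

### D. Domain walls and the sign of the density

The other explicit family in [7] has four-dimensional pressure $p=-2\rho/3$. In our notation, with $A\ne0$,

$$a=\cosh^{1/2}\tau,\qquad \Phi=\frac{B\sinh\tau-A}{a},\qquad \rho=\frac{6A}{a\Phi},\qquad R=20+2\rho.$$

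The field $\Phi$ keeps its sign only for $B=0$. For any $B\ne0$ the five-dimensional curvature diverges at the zero of $\Phi$. The solution $B=0$ is therefore nonlinearly unstable, although its linear tensor modes are regular. It is also incomplete, since null geodesics along $y$ have affine length proportional to $\int|\Phi|\,dt<\infty$.

Finally, (8) shows that the stable dust solutions have $\rho<0$. This is the five-dimensional meaning of the negative $\Phi$ in [6, 7].

Such a violation of the energy conditions is forced by a theorem of Andersson and Galloway [19, Sec. 4]. It concerns globally hyperbolic spacetimes with a $C^2$ conformal completion whose past and future boundaries are compact and spacelike. If the Ricci tensor is nonnegative on null vectors, the Cauchy surfaces have finite fundamental group.

A circle bundle over a closed three-manifold has Euler characteristic zero, whereas a closed simply connected four-manifold has Euler characteristic at least two. The fundamental group of the bundle is therefore infinite. By (1), $\mathrm{Ric}$ and $T$ agree on null vectors. No five-dimensional Kaluza-Klein solution with these asymptotics can thus obey the null energy condition, whatever the matter or the closure condition.

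## VII. Conclusions

The stability problem for the dust bounces of unimodular Kaluza-Klein gravity has a sharp answer. For $|B|<|A|$, all small five-dimensional perturbations remain small and the spacetime remains complete. For $|B|\ge|A|$, curvature singularities occur arbitrarily close to the given data. The dividing line is a special case of the condition $\|K\|<H$, which applies in any number of extra dimensions and to slowly varying data on any closed manifold.

The result is classical and assumes the conservation law of Section II. The stable solutions need matter of negative density, and their extra dimensions expand along with the ordinary ones, so they do not by themselves give a realistic compactification. Fluids with positive pressure and other closure conditions remain to be studied.

## Appendix I. The frame equations

Let $e_0=u$ and $R_{abcd}=g(R(e_a,e_b)e_c,e_d)$, so that $\mathrm{Ric}_{bc}=\eta^{ad}R_{abcd}$. The definitions give

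$$\nabla_{e_I}u=k_{IJ}e_J,\qquad \nabla_{e_I}e_J=\Gamma_{IJL}e_L+k_{IJ}u,\qquad \nabla_ue_a=0,$$

$$[u,e_I]=-k_{IJ}e_J,\qquad [e_I,e_J]=(\Gamma_{IJL}-\Gamma_{JIL})e_L+2\omega_{IJ}u.$$

We write $\simeq$ for equality up to terms quadratic in $X$, with constant coefficients and no derivatives. From the definition of curvature,

$$R_{0I0J}=\partial_tk_{IJ}+k_{IM}k_{MJ}, \tag{A1}$$

$$R_{0IJL}=\partial_t\Gamma_{IJL}+k_{IM}\Gamma_{MJL}, \tag{A2}$$

$$R_{JL0I}\simeq e_J\kappa_{LI}-e_L\kappa_{JI}, \tag{A3}$$

$$R_{MIJL}\simeq e_M\Gamma_{IJL}-e_I\Gamma_{MJL}+k_{IJ}k_{ML}-k_{MJ}k_{IL}. \tag{A4}$$

The terms omitted in (A4) are quadratic in $\Gamma$. Those omitted in (A3) are $-\Gamma_{JLM}k_{MI}-\Gamma_{JIM}k_{LM}-(J\leftrightarrow L)$. In them the identity part of $k$ cancels, because $\Gamma_{JLI}=-\Gamma_{JIL}$.

Four equations contain no spatial derivatives. They come from the commutator $[u,e_I]$, the continuity equation, and the antisymmetric part and trace of (A1):

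$$\partial_te_I^\mu+e_I^\mu\simeq0,\qquad \partial_t\rho+d\,\rho\simeq0,\qquad \partial_t\omega+2\omega\simeq0,\qquad \partial_tq+2q+\frac{d-2}{d-1}\rho\simeq0. \tag{A5}$$

Set $b_J=\Gamma_{MJM}$, so that $\Gamma_{IIJ}=-b_J$. By (2), $R_{MJ0M}=0$ and $R_{MIIM}=d(d-1)+2\rho$. With (A3) and (A4), these become the constraints

$$\mathcal C_J:=e_M\kappa_{JM}-e_J\kappa_{MM}\simeq0,\qquad e_Mb_M\simeq(d-1)q-\rho. \tag{A6}$$

Next, $\mathrm{Ric}_{IJ}=R_{0J0I}+R_{MIJM}$ gives

$$\partial_t\kappa_{JI}+e_M\Gamma_{IJM}-e_Ib_J+2\kappa_{JI}+(d-2)\kappa_{IJ}+q\,\delta_{IJ}\simeq\frac{\rho}{d-1}\delta_{IJ}.$$

We substitute $\kappa_{IJ}=\kappa_{JI}-2\omega_{JI}$ and add $\delta_{IJ}$ times the second constraint:

$$\partial_t\kappa_{JI}+e_M\Gamma_{IJM}-e_Ib_J+\delta_{IJ}e_Mb_M+d\,\kappa_{JI}\simeq(d-2)\Big[2\omega_{JI}+\Big(q-\frac{\rho}{d-1}\Big)\delta_{IJ}\Big]. \tag{A7}$$

Equating (A2) with (A3) and adding the first constraint gives

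$$\partial_t\Gamma_{IJL}+e_L\kappa_{JI}-e_J\kappa_{LI}-\delta_{IL}\mathcal C_J+\delta_{IJ}\mathcal C_L+\Gamma_{IJL}\simeq0. \tag{A8}$$

Equations (A5), (A7) and (A8) form the system (9). We use the inner product defined by

$$|X|^2=|e|^2+|\kappa|^2+\tfrac12|\Gamma|^2+N(|\omega|^2+q^2)+N^2\rho^2.$$

To check symmetry, introduce the bilinear forms

$$\mathcal B^M(\kappa,\Gamma)=\kappa_{JI}\Gamma_{IJM}-\kappa_{JM}b_J+\kappa_{II}b_M.$$

Contracting the terms of (A7) that contain frame derivatives $e_M$ with $\kappa'_{JI}$ gives $\mathcal B^M(\kappa',e_M\Gamma)$. Contracting those of (A8) with $\frac12\Gamma'_{IJL}$ gives

$$\Gamma'_{IJM}e_M\kappa_{JI}-b'_J\mathcal C_J=\mathcal B^M(e_M\kappa,\Gamma').$$

Hence $\langle\mathsf S^MX,X'\rangle=\mathcal B^M(\kappa',\Gamma)+\mathcal B^M(\kappa,\Gamma')$, which is symmetric.

The matrix $\mathsf D$ acts as the identity on $e$ and $\Gamma$, and does not couple them to the other variables. On $(\kappa,\sqrt N\omega,\sqrt Nq,N\rho)$ its diagonal blocks are $d,2,2,d$, and its other entries are $O(N^{-1/2})$. For $N$ large, depending only on $d$, this proves (10).

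The separate equations for $q$ and $\omega$ matter here. Without them, the right-hand side of (A7) would spoil the sign of the damping.

## Appendix II. Local existence

We use the following theorem of Choquet-Bruhat [20]. Smooth data for the Einstein-dust equations on a closed manifold, satisfying the constraints, have a smooth local development, which is locally unique up to isometry. The theorem is usually stated for $\rho\ge0$, so we recall why neither this sign nor the dimension matters.

In wave coordinates, apply $u^\gamma\partial_\gamma$ to the reduced Einstein equations. Then eliminate $u^\gamma\partial_\gamma u$ and $u^\gamma\partial_\gamma\rho$ by the matter equations. The system becomes

$$u^\gamma g^{\alpha\beta}\partial_\gamma\partial_\alpha\partial_\beta g=f_1(\partial^{\le2}g,\partial^{\le1}u,\rho),\qquad u^\gamma\partial_\gamma u=f_2(\partial^{\le1}g,u),\qquad u^\gamma\partial_\gamma\rho=f_3(\partial^{\le1}g,\partial^{\le1}u,\rho),$$

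with smooth functions $f_i$. This is a diagonal Leray system [21], with indices $3,2,1$ for the unknowns and $0,1,0$ for the equations. Its principal operators are strictly hyperbolic because $u$ is timelike, and they do not contain $\rho$.

The reduced Einstein equations are recovered by integrating along $u$. The wave gauge propagates because $\mathrm{div}(\rho\,u\otimes u)=0$. None of these steps uses the sign of $\rho$ or the value of $d$.
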